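\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof of Jury's realization theorem]{A short proof of the realization theorem for universal commutative operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jury showed that a matrix polynomial obeys von Neumann's inequality on the commuting tuples attached to a finite-dimensional operator space exactly when it has an Agler-Nevanlinna factorization, or equivalently a transfer function realization. A short, self-contained proof is given. The factorization is obtained on the whole domain at once, by extending one explicit positive functional and applying the GNS construction. No cone has to be shown closed, and no factorizations on finite sets have to be pieced together.
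\end{abstract}
\maketitle

\section{Introduction}

Fix linearly independent operators $T_1,\dots,T_n$ on a Hilbert space $H$, and put
\begin{equation*}
\varphi(z)=\sum_{l=1}^n z_lT_l,\qquad z\in\mathbb C^n.
\end{equation*}
The map $\varphi$ makes $\mathbb C^n$ an operator space $E$, and every $n$-dimensional operator space arises in this way. The underlying norm is $\|z\|=\|\varphi(z)\|$, and we call its open unit ball $\Omega$. For a polynomial $f(z)=\sum f_\alpha z^\alpha$ with operator coefficients and a commuting tuple $S=(S_1,\dots,S_n)$ of Hilbert space operators, write
\begin{equation*}
f(S)=\sum_\alpha S^\alpha\otimes f_\alpha,
\end{equation*}
acting on the Hilbert space tensor product. One may ask for which matrix polynomials $p$ the inequality $\|\varphi(S)\|\leq1$ forces $\|p(S)\|\leq 1$. Three cases are classical.

1) If $n=1$ and $\varphi(z)=z$, von Neumann's inequality says that these are the polynomials bounded by $1$ in the disk.

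2) If $\varphi(z)=\diag(z_1,\dots,z_n)$, then $S$ ranges over the commuting contractions. Agler \cite{agler} described the resulting class by a factorization of $I-p(z)p(w)^*$, and by a transfer function formula.

3) If $H$ is finite dimensional, the same description follows from work of Ambrozie and Timotin \cite{at} and of Ball and Bolotnikov \cite{bb}.

\vskip.1in
Many finite-dimensional operator spaces do not embed completely isometrically in a matrix algebra. The general case was settled by Jury \cite[Theorem 1.2]{jury}. To state his result, let $\sigma_S(z)=\sum z_lS_l$. The condition $\|\varphi(S)\|\leq1$ says that $\sigma_S$ is completely contractive for the dual operator space $E^*$ (Lemma~\ref{L:dual} below), so the polynomials in question are those in the matrix unit balls of his universal commutative operator algebra $UC(E^*)$.

\begin{thm}[Jury]\label{T:main}
Let $E$ be an $n$-dimensional operator space with open unit ball $\Omega\subset\mathbb C^n$, and let $p$ be an analytic polynomial with values in $M_N$. The following three statements are equivalent.
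\begin{itemize}
\item[{\bf 1)}] \textbf{\emph{Agler-Nevanlinna factorization.}} For some Hilbert space $K$, some completely contractive $\sigma:E\to B(K)$ and some analytic $F:\Omega\to B(K,\mathbb C^N)$,
\begin{equation}\label{E:factor}
I-p(z)p(w)^*=F(z)\left[I-\sigma(z)\sigma(w)^*\right]F(w)^*,\qquad z,w\in\Omega.
\end{equation}
\item[{\bf 2)}] \textbf{\emph{Transfer function realization.}} For some Hilbert space $K'$, some completely contractive $\sigma:E\to B(K')$ and some unitary
$U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $K'\oplus\mathbb C^N$,
\begin{equation}\label{E:transfer}
p(z)=D+C(I-\sigma(z)A)^{-1}\sigma(z)B,\qquad z\in\Omega.
\end{equation}
\item[{\bf 3)}] \textbf{\emph{von Neumann inequality.}} $\|p(S)\|\leq1$ for every commuting $n$-tuple $S$ of Hilbert space operators such that $\sigma_S$ is completely contractive for $E^*$.
\end{itemize}
\end{thm}

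The difficulty lies in passing from (3) to (1). The proof in \cite{jury} follows Agler's cone separation method. It restricts to a finite subset of $\Omega$, shows that the factorizable kernels there form a closed cone, separates, and builds a commuting tuple from the separating functional. The resulting factorizations are then recast as positive semidefinite functions with values in $B(B(H),M_N)$, patched together by weak-* compactness and Kurosh's theorem, and factored once more. Separation and patching are also used in the test function setting \cite{dm}, and in the noncommutative theorem of Ball, Marx and Vinnikov \cite{bmv}, which allows operator-valued defining functions. Lata, Mittal and Paulsen \cite{lmp, mp} replace separation by the Blecher-Ruan-Sinclair characterization of operator algebras. For the polydisk, Hartz and Wang \cite{hw} have recently given a proof based on trace class duality over the Hardy space.

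The aim of this note is to prove Theorem~\ref{T:main} more directly. We write down a linear functional on a space of finitely supported matrices indexed by $\Omega\times\{1,\dots,N\}$. A similarity shows that (3) makes it positive. We extend it, and the GNS construction of the extension is the factorization (\ref{E:factor}). There is no closedness argument, no patching and no theory of operator-valued kernels. Beyond elementary Hilbert space theory, we use only the algebraic Hahn-Banach theorem and the fact that $*$-homomorphisms of C*-algebras are completely contractive.

The closest earlier idea is due to Pascoe and Tully-Doyle \cite{ptd}. They start with two completely bounded maps on a C*-algebra, such as Lyapunov maps $k\mapsto k-X^*kX$, assume that the induced map between their ranges is completely positive, and derive a colligation from Stinespring's theorem. They also observe that positivity suffices when the second map is scalar valued. An Arveson extension theorem for kernels appears in \cite{bmv3}, where infinite sets are again reached through Kurosh's theorem. What we add is to carry out the extension on finitely supported matrices, where no norm bound is needed and all of $\Omega$ can be treated at once, and to feed it directly with the von Neumann inequality.

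The individual tools are old. The extension argument is that of M.~Riesz and Krein. Lemma~\ref{L:gram} is a form of the familiar correspondence between admissible kernels and diagonalizable tuples \cite{am, clw}, and the perturbation by $\varepsilon I$ in its proof is also used in \cite{hw}. The two easy implications are the standard ones, as in \cite{agler, bb, jury}. We include all of these proofs.

\section{Preliminaries}\label{S:prelim}

Inner products are linear in the first variable.

\subsection{Operator spaces and duality}
For a linear map $\sigma(z)=\sum z_lR_l$, the expression $\sigma(S)=\sum S_l\otimes R_l$ makes sense whether or not $S$ commutes. We recall two definitions (see \cite{paulsen}). The map $\sigma$ is completely contractive for $E$ if $\|\varphi(S)\|\leq1$ implies $\|\sigma(S)\|\leq1$ for all tuples of \emph{matrices} $S$. The unit ball of $M_m(E^*)$ consists of the completely contractive maps $E\to M_m$. Thus $\sigma_S$ is completely contractive for $E^*$ if and only if $\|\sigma(S)\|\leq1$ for all completely contractive \emph{matrix-valued} maps $\sigma$ on $E$. It is well known that the restriction to matrices can be dropped in both places.

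\begin{lem}\label{L:dual}
For an $n$-tuple $S$ of operators, the following are equivalent:
\begin{itemize}
\item[(a)] $\|\varphi(S)\|\leq1$;
\item[(b)] $\|\sigma(S)\|\leq 1$ for every completely contractive $\sigma:E\to B(K)$;
\item[(c)] $\sigma_S$ is completely contractive for $E^*$.
\end{itemize}
\end{lem}
\begin{proof}
Clearly (b) implies (a) and (c). The norm of $\sum S_l\otimes R_l$ is the supremum of the norms obtained by compressing $S$ to finite-dimensional subspaces, and likewise for $R$. Compressing $S$ preserves (a), so (a) implies (b). Compressing $R$ preserves complete contractivity of $\sigma$, so (c) implies (b).
\end{proof}

\subsection{Positive matrices and commuting tuples}
The von Neumann inequality will be used only through the next lemma.

\begin{lem}\label{L:gram}
Suppose $p$ satisfies statement (3) of Theorem~\ref{T:main}. Let $z_1,\dots,z_m$ be points of $\Omega$, not necessarily distinct, and let $k$ be a Hermitian $m\times m$ matrix. Then
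\begin{equation*}
\big[k_{ij}\big(I-\varphi(z_i)\varphi(z_j)^*\big)\big]\geq0
\quad\Longrightarrow\quad
\big[k_{ij}\big(I-p(z_i)p(z_j)^*\big)\big]\geq0 .
\end{equation*}
\end{lem}
\begin{proof}
Put $Y=\diag(\varphi(z_i))$, so that $\|Y\|<1$. The hypothesis reads $k\otimes I\geq Y(k\otimes I)Y^*$. Iterating gives $k\otimes I\geq Y^r(k\otimes I)Y^{*r}\to0$, so $k\geq0$. Replacing $k$ by $k+\varepsilon I$ preserves the hypothesis, and the conclusion survives the limit $\varepsilon\to0$. We may therefore assume that $g=k^{1/2}$ is invertible.

Let $Z_l$ be the diagonal matrix listing the $l$th coordinates of $z_1,\dots,z_m$, and put $S_l=g^{-1}Z_lg$. These matrices commute, and for every polynomial $f$ with operator coefficients,
\begin{equation}\label{E:similar}
f(S)=(g^{-1}\otimes I)\diag(f(z_i))(g\otimes I).
\end{equation}
Consequently
\begin{equation*}
(g\otimes I)\big(I-f(S)f(S)^*\big)(g\otimes I)=\big[k_{ij}\big(I-f(z_i)f(z_j)^*\big)\big].
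\end{equation*}
Taking $f=\varphi$ shows that $\|\varphi(S)\|\leq1$. Hence $\|p(S)\|\leq1$, by Lemma~\ref{L:dual} and (3). Taking $f=p$ now gives the conclusion.
\end{proof}

\section{Main Theorem}\label{S:main}

We prove the three implications in cyclic order.

\subsection{1 implies 2}\label{SS:12}
This is the lurking isometry argument. We do not assume that $F$ is analytic; we show along the way that any $F$ satisfying (\ref{E:factor}) must be.

\begin{proof}
Equation (\ref{E:factor}) says that
\begin{equation*}
F(z)\sigma(z)\sigma(w)^*F(w)^*+I=F(z)F(w)^*+p(z)p(w)^*.
\end{equation*}
So the assignment
\begin{equation*}
\begin{pmatrix}\sigma(w)^*F(w)^*x\\x\end{pmatrix}\mapsto
\begin{pmatrix}F(w)^*x\\p(w)^*x\end{pmatrix},\qquad w\in\Omega,\ x\in\mathbb C^N,
\end{equation*}
preserves inner products, and extends to an isometry of one closed subspace of $K\oplus\mathbb C^N$ onto another. Let $K'=K\oplus K_0$, where $\dim K_0$ is infinite and at least $\dim K$. In $K'\oplus\mathbb C^N$ the orthogonal complements of both subspaces have dimension $\dim K_0$, so the isometry extends to a unitary $U^*$. Extend $\sigma(z)$ and $F(z)$ by zero on $K_0$; then $\sigma$ remains completely contractive. Taking adjoints,
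\begin{equation*}
\begin{pmatrix}F(z)\sigma(z)&I\end{pmatrix}
\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}F(z)&p(z)\end{pmatrix}.
\end{equation*}
Since $\|\sigma(z)A\|\leq\|z\|<1$, the first entry gives $F(z)=C(I-\sigma(z)A)^{-1}$. In particular $F$ is analytic. The second entry is then (\ref{E:transfer}).
\end{proof}

\subsection{2 implies 3}\label{SS:23}

\begin{proof}
Let $S$ be as in (3), so that $\|\sigma(S)\|\leq1$ by Lemma~\ref{L:dual}. Expanding (\ref{E:transfer}) in a geometric series shows that the homogeneous parts of $p$ are $D$ and $C(\sigma(z)A)^{m-1}\sigma(z)B$, $m\geq1$. Because $S$ commutes, substituting it into polynomials respects products. Fix $0<r<1$, write $\tilde A=I\otimes A$ and so on, and put
\begin{equation*}
X=r\sigma(S),\qquad G=\tilde C(I-X\tilde A)^{-1}.
\end{equation*}
Summing over the homogeneous parts gives $p(rS)=\tilde D+GX\tilde B$. Also $G=\tilde C+GX\tilde A$. Together these say that
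\begin{equation*}
\begin{pmatrix}GX&I\end{pmatrix}\tilde U=\begin{pmatrix}G&p(rS)\end{pmatrix}.
\end{equation*}
Multiplying each side on the right by its adjoint, we get
\begin{equation}\label{E:defect}
I-p(rS)p(rS)^*=G(I-XX^*)G^*\geq0.
\end{equation}
Now let $r\to1$.
\end{proof}

\subsection{3 implies 1}\label{SS:31}

\begin{proof}
Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$. Put $J=\Omega\times\{e_1,\dots,e_N\}$, and write its elements as $i=(z_i,x_i)$. Let $\mathcal M$ be the space of $J\times J$ matrices over $B(H)$ with finitely many nonzero entries, ordered as operators on $\ell^2(J)\otimes H$. For a scalar $J\times J$ matrix $k$ with finitely many nonzero entries, define
\begin{align*}
\Delta(k)&=\big[k_{ij}\big(I-\varphi(z_i)\varphi(z_j)^*\big)\big]\in\mathcal M,\\
\lambda(k)&=\sum_{i,j}k_{ij}\big\langle\big(I-p(z_i)p(z_j)^*\big)x_j,x_i\big\rangle .
\end{align*}
Both maps are linear. If $k$ is Hermitian, then $\Delta(k)$ is self-adjoint and $\lambda(k)$ is real. We need two facts.
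\begin{itemize}
\item[(i)] \emph{If $k$ is Hermitian and $\Delta(k)\geq0$, then $\lambda(k)\geq0$.} Indeed, apply Lemma~\ref{L:gram} to the finitely many indices involved, and test the resulting positive matrix on the vector $(x_i)$.
\item[(ii)] \emph{Each self-adjoint $X\in\mathcal M$ satisfies $X\leq\Delta(k)$ for some Hermitian $k$.} Indeed, take $k$ diagonal, with $k_{ii}=\|X\|/(1-\|z_i\|^2)$ for the finitely many indices involved in $X$, and $k_{ii}=0$ otherwise.
\end{itemize}

\emph{Step 1: extension.} For self-adjoint $X\in\mathcal M$ put
\begin{equation*}
q(X)=\inf\{\lambda(k): k=k^*,\ X\leq\Delta(k)\}.
\end{equation*}
By (ii) this set is nonempty. It is also bounded below: choosing a Hermitian $k'$ with $-X\leq\Delta(k')$, we have $\Delta(k+k')\geq0$ for each $k$ in the infimum, so $\lambda(k)\geq-\lambda(k')$ by (i). Thus $q$ is real valued, and it is subadditive and positively homogeneous because $\Delta$ and $\lambda$ are linear. By the Hahn-Banach theorem there is a real linear functional $L\leq q$ on the self-adjoint part of $\mathcal M$.

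If $X\geq0$, then $L(-X)\leq q(-X)\leq\lambda(0)=0$, so $L$ is positive. If $k$ is Hermitian, then $L(\Delta(k))\leq q(\Delta(k))\leq\lambda(k)$, and the same holds for $-k$, so equality holds. Extending $L$ complex linearly to $\mathcal M$, we obtain a positive functional with
\begin{equation}\label{E:L}
L(\Delta(k))=\lambda(k)\qquad\text{for all }k.
\end{equation}

\emph{Step 2: the GNS construction.} Consider the rows $a=(a_j)_{j\in J}$ over $B(H)$ with finitely many nonzero entries. For two such rows, $b^*a=[b_i^*a_j]$ belongs to $\mathcal M$, and $a^*a\geq0$. So
\begin{equation*}
\langle a,b\rangle=L(b^*a)
\end{equation*}
is a semi-inner product. Let $K$ be the Hilbert space obtained by dividing out the null vectors and completing. An operator $t\in B(H)$ acts on rows by $ta=(ta_j)$, and
\begin{equation*}
(ta)^*(ta)\leq\|t\|^2a^*a,\qquad b^*(ta)=(t^*b)^*a.
\end{equation*}
The action therefore induces a unital $*$-homomorphism $\pi:B(H)\to B(K)$, and $\sigma=\pi\circ\varphi$ is completely contractive for $E$.

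Let $u_i\in K$ be the class of the row with $I$ in position $i$ and zeros elsewhere, and let $E_{ij}$ denote the scalar matrix units. Then $\langle\pi(t)u_j,u_i\rangle=L(E_{ij}\otimes t)$. Take $t=I-\varphi(z_i)\varphi(z_j)^*$, so that $E_{ij}\otimes t=\Delta(E_{ij})$. By (\ref{E:L}),
\begin{equation*}
\big\langle\big(I-\sigma(z_i)\sigma(z_j)^*\big)u_j,u_i\big\rangle
=\big\langle\big(I-p(z_i)p(z_j)^*\big)x_j,x_i\big\rangle,\qquad i,j\in J.
\end{equation*}
Define $F(z)\in B(K,\mathbb C^N)$ by $F(z)^*e_s=u_{(z,e_s)}$ for $s=1,\dots,N$. The last display is then (\ref{E:factor}), entry by entry, for all $z,w\in\Omega$. By Section~\ref{SS:12}, $F$ is analytic.
\end{proof}

\section{Further results}

Sections~\ref{SS:12} and~\ref{SS:31} used neither that $p$ is a polynomial nor that it is defined on all of $\Omega$. So the same proof gives an interpolation theorem, of the kind found in \cite[Section 6]{jury} and \cite{bmv}.

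Let $\Lambda\subset\Omega$ be nonempty. By a \emph{$\Lambda$-tuple} we mean a tuple of matrices $S_l=g^{-1}Z_lg$ with $\|\varphi(S)\|\leq1$, where $g$ is invertible and the diagonal matrices $Z_l$ list the coordinates of points $z_1,\dots,z_m\in\Lambda$. For any function $f:\Lambda\to M_N$, define $f(S)$ by (\ref{E:similar}). This is the value at $S$ of any polynomial that agrees with $f$ at the $z_i$, so it depends only on $S$.

\begin{thm}\label{T:subset}
For an arbitrary function $f:\Lambda\to M_N$, the following are equivalent:
\begin{itemize}
\item[{\bf 1)}] $f$ has a factorization (\ref{E:factor}) on $\Lambda$, for some function $F$ on $\Lambda$;
\item[{\bf 2)}] $f$ has a realization (\ref{E:transfer}) on $\Lambda$;
\item[{\bf 3)}] $\|f(S)\|\leq1$ for every $\Lambda$-tuple $S$.
\end{itemize}
\end{thm}
\begin{proof}
Lemma~\ref{L:gram}, for points of $\Lambda$, uses only $\Lambda$-tuples. Hence Sections~\ref{SS:12} and~\ref{SS:31}, with $\Lambda$ and $f$ in place of $\Omega$ and $p$, show that (1) implies (2) and (3) implies (1). Assume (2), let $S$ be a $\Lambda$-tuple, and put $X=\sigma(S)$, a contraction. The similarity $g\otimes I$ carries $I-X\tilde A$ to the invertible operator $\diag(I-\sigma(z_i)A)$. So $G=\tilde C(I-X\tilde A)^{-1}$ is defined, and the same similarity shows that $f(S)=\tilde D+GX\tilde B$. The calculation leading to (\ref{E:defect}) gives $I-f(S)f(S)^*=G(I-XX^*)G^*\geq0$.
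\end{proof}

Taking $\Lambda=\Omega$ shows that the von Neumann inequality in Theorem~\ref{T:main} need only be tested on simultaneously diagonalizable matrices. In particular the norms of $UC(E^*)$ are determined by its finite-dimensional representations, which recovers \cite[Theorem 4.4]{jury}.

\begin{thebibliography}{99}

\bibitem{agler} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Topics in operator theory: Ernst D. Hellinger memorial volume, Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

\bibitem{am} J. Agler and J. E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Graduate Studies in Mathematics 44, Amer. Math. Soc., 2002.

\bibitem{at} C.-G. Ambrozie and D. Timotin, \emph{A von Neumann type inequality for certain domains in $\mathbb C^n$}, Proc. Amer. Math. Soc. 131 (2003), 859--869.

\bibitem{bb} J. A. Ball and V. Bolotnikov, \emph{Realization and interpolation for Schur-Agler-class functions on domains with matrix polynomial defining function in $\mathbb C^n$}, J. Funct. Anal. 213 (2004), 45--87.

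\bibitem{bmv} J. A. Ball, G. Marx and V. Vinnikov, \emph{Interpolation and transfer-function realization for the noncommutative Schur-Agler class}, Oper. Theory Adv. Appl. 262, Birkh\"auser, 2018; arXiv:1602.00762.

\bibitem{bmv3} J. A. Ball, G. Marx and V. Vinnikov, \emph{Free noncommutative hereditary kernels: Jordan decomposition, Arveson extension, kernel domination}, arXiv:2202.01298.

\bibitem{clw} B. Cole, K. Lewis and J. Wermer, \emph{Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992), 235--254.

\bibitem{dm} M. A. Dritschel and S. McCullough, \emph{Test functions, kernels, realizations and interpolation}, arXiv:math/0612608.

\bibitem{hw} M. Hartz and Y. Wang, \emph{On the Schur-Agler norm}, arXiv:2602.14047.

\bibitem{jury} M. T. Jury, \emph{Universal commutative operator algebras and transfer function realizations of polynomials}, arXiv preprint, September 2010. (Numbering refers to this version.)

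\bibitem{lmp} S. Lata, M. Mittal and V. I. Paulsen, \emph{An operator algebraic proof of Agler's factorization theorem}, Proc. Amer. Math. Soc. 137 (2009), 3741--3748.

\bibitem{mp} M. Mittal and V. I. Paulsen, \emph{Operator algebras of functions}, J. Funct. Anal. 258 (2010), 3195--3225.

\bibitem{ptd} J. E. Pascoe and R. Tully-Doyle, \emph{Induced Stinespring factorization and the Wittstock support theorem}, arXiv:2204.02963.

\bibitem{paulsen} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Studies in Advanced Mathematics 78, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
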